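# Integrable calculi of prescribed dimension on skew polynomial rings, smash products and Hopf algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $\mathbb F$ is a field of characteristic zero, and $\operatorname{Hom}_R$ denotes right $R$-linear maps.

A *calculus* over $R$ is a differential graded (DG) algebra $\Omega$ with $\Omega^0=R$ that is generated by $R$ and $dR$. It is *connected* if $\ker d|_R=\mathbb F$. We say that a graded algebra $\Omega=\bigoplus_{i=0}^n\Omega^i$, with $R=\Omega^0$, has *duality in degree $n$* if:

* some $v\in\Omega^n$ generates $\Omega^n$ freely both as a left and as a right $R$-module;
* left multiplication $\Omega^i\to\operatorname{Hom}_R(\Omega^{n-i},\Omega^n)$ is bijective for every $i$.

A calculus with this property is *integrable of dimension $n$*. Following Brzeziński and Sitarz [BS], an affine algebra is *differentially smooth* if its Gelfand–Kirillov dimension is an integer $n$ and it has a connected integrable calculus of dimension $n$.

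### Previous results

Let $R$ be differentially smooth with respect to $\Omega$. Brzeziński and Lomp [BL, Theorem 4.1] proved that $A=R[z;\sigma]$ or $R[z^{\pm1};\sigma]$ is differentially smooth under three hypotheses:

1. $\Omega$ is a finitely generated right $R$-module;
2. $\operatorname{GKdim}A=\operatorname{GKdim}R+1$;
3. $\sigma$ lifts to a DG automorphism of $\Omega$.

Their connectedness argument needs characteristic zero, since $d(z^p)=0$ in characteristic $p$. To my knowledge this is still the best theorem for a general coefficient ring.

Other work treats specific families. These include $SU_q(2)$ [BEL], non-PI affine pointed Hopf domains of GK dimension two [B], and certain three-dimensional skew polynomial rings and ambiskew rings [RR1, RR2]. Calculi of classical dimension on $U(\mathfrak g)$ arise from pre-Lie structures [MT], which semisimple Lie algebras do not have.

Most recently, Rubiano and Reyes [RR3] proved differential smoothness of $U(\mathfrak{sl}_2)$, and of split homogeneous down-up algebras whose quotient of roots is $1$ or has infinite order. This does not cover the down-up algebra $A(0,1,0)$, for which the quotient is $-1$. Its smoothness was raised in [BL, Remark 4.7].

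### New results

We remove hypotheses 1 and 2, allow derivations, and show that hypothesis 3 cannot be removed.

**Theorem A.** *Let $R$ be affine, with a connected integrable calculus $\Omega$ of dimension $n$. Let $\sigma$ be an automorphism and $\delta$ a $\sigma$-derivation of $\Omega$, both preserving degrees and commuting with $d$.*

*(a) Let $A=R[z^{\pm1};\sigma]$, or let $A=R[z;\sigma,\delta]$ with $\sigma\delta=\delta\sigma$. Then $A$ has a connected integrable calculus of every dimension $N>n$. If $n=\operatorname{GKdim}R$, then $A$ is differentially smooth if and only if $\operatorname{GKdim}A$ is an integer.*

*(b) If $\delta\sigma=q\sigma\delta$, with $q\in\mathbb F^\times$ not a root of unity, then $R[z;\sigma,\delta]$ has a connected integrable calculus of dimension $n+1$.*

*(c) The lifting hypothesis cannot be dropped. There is a differentially smooth algebra $R$ of GK dimension $1$ with an automorphism $\sigma$ such that $R[z;\sigma]$ and $R[z^{\pm1};\sigma]$ have GK dimension $2$ and are not differentially smooth.*

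The jump in dimension in (a) can be arbitrarily large. Take $R=\mathbb F[\mathbb Z^r]$ with its de Rham calculus, and let $\sigma$ be a unipotent Jordan block. By the Bass–Guivarc'h formula, $R[z^{\pm1};\sigma]$ has GK dimension $1+r(r+1)/2$.

Next we replace the variable $z$ by a Hopf algebra $H$. We write $\Delta h=h_1\otimes h_2$. Call $H$ *admissible* if the following hold.

* $H$ is affine and infinite-dimensional.
* There is a finite-dimensional $H$-module $V$ such that $\bigoplus_{r\ge0}V^{\otimes r}$ is faithful.
* $H$ has a modular pair in involution [CM]: a grouplike $g$ and a character $\chi$ with
$$\chi(g)=1,\qquad S^2(h)=\chi(h_1)\,g^{-1}h_2g\,\chi(Sh_3).\tag{1}$$

In particular the antipode $S$ is bijective.

**Theorem B.** *An admissible Hopf algebra has a connected, integrable, left-covariant calculus of every dimension $N\ge3$.*

**Theorem C.** *Let $R,\Omega,n$ be as in Theorem A. Suppose that $\Omega$ is a left $H$-module algebra, with the action preserving degrees and commuting with $d$. Then $R\#H$ has a connected integrable calculus*

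*(a) of every dimension $N\ge n+3$, if $H$ is admissible;*

*(b) of every dimension $N\ge n+\dim\mathfrak g$, if $H=U(\mathfrak g)$ with $0<\dim\mathfrak g<\infty$.*

*Suppose also that $n=\operatorname{GKdim}R$ and, in case (a), that $H$ has at least cubic growth. Then $R\#H$ is differentially smooth if and only if its GK dimension is an integer.*

**Corollary D.** *The following algebras are differentially smooth:*

* *$U(\mathfrak g)$, for every finite-dimensional Lie algebra $\mathfrak g$;*
* *$\mathbb FG$, for every finitely generated virtually nilpotent group $G$ of growth degree at least $3$;*
* *$U_q(\mathfrak g)$ and $\mathcal O_q(G)$ over $\mathbb C$, for every semisimple $\mathfrak g$ with simply connected group $G$, and $q$ not a root of unity.*

**Theorem E.** *The down-up algebra $A(0,1,0)$ is differentially smooth.*

In our calculi the rank of $\Omega^1$ may exceed the dimension, and the differentials of algebra generators need only generate $\Omega^1$ as a bimodule. The definition permits both. Obstructions derived from diagonal commutation rules, such as the one in [R], therefore do not apply. We make no claim about $N=2$ in Theorem B, or about pairs $(\sigma,\delta)$ with no commutation relation.

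## 2. Duality for factorized algebras

A calculus over an affine algebra has countable dimension over $\mathbb F$. This fact replaces finite generation.

**Lemma 1.** *Let $\Omega$ have countable dimension and duality in degree $n$. Fix $i$.*

*(a) There is a finite subset of $\Omega^{n-i}$ on which no nonzero $R$-linear map $\Omega^{n-i}\to\Omega^n$ vanishes identically.*

*(b) For every vector space $Y$, multiplication gives a bijection*
$$Y\otimes\Omega^i\to\operatorname{Hom}_R(\Omega^{n-i},Y\otimes\Omega^n).$$

*Proof.* Write $\Omega^{n-i}$ as an increasing union of finitely generated submodules $M_j$. If (a) fails, we can choose $j_1<j_2<\cdots$ and maps $f_s$ that vanish on $M_{j_s}$ but not on $M_{j_{s+1}}$.

For any sequence of scalars $(c_s)$, the sum $\sum c_sf_s$ is finite on each element, so it defines an $R$-linear map. If $c_s$ is the first nonzero coefficient, this map is nonzero on $M_{j_{s+1}}$. Thus $\mathbb F^{\mathbb N}$ embeds in $\operatorname{Hom}_R(\Omega^{n-i},\Omega^n)\cong\Omega^i$. This is impossible, because $\mathbb F^{\mathbb N}$ has uncountable dimension.

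For (b), decompose a map into components along a basis of $Y$. Only finitely many components are nonzero on the finite set in (a), so only finitely many are nonzero. Apply duality to each. ∎

**Proposition 2.** *Let $\Omega,\Gamma$ be graded subalgebras of a graded algebra $C$. Suppose that they have countable dimension and duality in degrees $n,m$ respectively. Suppose that both multiplication maps $\Omega\otimes\Gamma\to C$ and $\Gamma\otimes\Omega\to C$ are bijective, and that*
$$C^{i,j}:=\Omega^i\Gamma^j=\Gamma^j\Omega^i\quad\text{for all }i,j.$$
*Then $C$ has duality in degree $n+m$. If moreover $C$ is a DG algebra and $\Omega,\Gamma$ are DG subalgebras that are connected calculi, then $C$ is a connected calculus.*

*Proof.* Put $R=\Omega^0$, $B=\Gamma^0$ and $A=C^0$. Let $v\in\Omega^n$ and $w\in\Gamma^m$ be the free generators.

Left multiplication by $w$ maps $A=B\otimes R$ bijectively onto $C^{0,m}$. Left multiplication by $v$ maps $C^{0,m}=R\otimes\Gamma^m$ bijectively onto $C^{n,m}$. Similarly, right multiplication by $v$ and then by $w$ gives bijections $A\to C^{n,0}\to C^{n,m}$. So $vw$ is a free generator on both sides.

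In complementary total degree, $C^{i,j}$ pairs nontrivially only with $C^{n-i,m-j}$. It therefore suffices to show that each $A$-linear map $F:C^{n-i,m-j}\to C^{n,m}$ is left multiplication by a unique element of $C^{i,j}$.

Fix $\beta\in\Gamma^{m-j}$ and write $C^{n,m}=\Gamma^m\otimes\Omega^n$. By Lemma 1(b), there is a unique $G(\beta)\in C^{i,m}$ with
$$F(\beta\omega)=G(\beta)\omega\qquad(\omega\in\Omega^{n-i}).$$
By $A$-linearity, $F(\beta x)=G(\beta)x$ for all $x\in C^{n-i,0}$. Taking $x=b\omega$ with $b\in B$, uniqueness gives $G(\beta b)=G(\beta)b$. Now apply Lemma 1(b), for $\Gamma$, to
$$G:\Gamma^{m-j}\to C^{i,m}=\Omega^i\otimes\Gamma^m.$$
It shows that $G$, and hence $F$, is left multiplication by a unique element of $C^{i,j}$.

In the DG case, $C$ is generated by $A$ and $dA$. The components of $d$ on $A=R\otimes B$ are $d\otimes1$ and $1\otimes d$. Their common kernel is $(\mathbb F\otimes B)\cap(R\otimes\mathbb F)=\mathbb F$. ∎

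For affine algebras, this also removes the finite generation and projectivity assumptions from the tensor product theorem [BL, Proposition 3.1].

We shall often use two basic cases of duality. Any algebra concentrated in degree zero has duality in degree zero. A finite-dimensional algebra $\Lambda=\bigoplus_{i=0}^m\Lambda^i$ with $\Lambda^0=\mathbb F$, $\dim\Lambda^m=1$ and perfect pairings $\Lambda^i\times\Lambda^{m-i}\to\Lambda^m$ has duality in degree $m$.

## 3. Proof of Theorem A

Ore extensions of algebras of forms are used in [BL], and in [RR3] for down-up algebras. Here we adjoin any number $m\ge1$ of one-forms for the single variable $z$. Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_m$, and put $e_{m+1}=0$.

### The polynomial case

Assume $\delta\sigma=q\sigma\delta$, where either $q=1$, or $q$ is not a root of unity and $m=1$. Form the algebra $D=\Omega\otimes\Lambda$ with
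$$e_i\omega=(-1)^{|\omega|}\sigma^i(\omega)e_i.\tag{2}$$
Extend $\sigma$ to an automorphism of $D$ by $\sigma(e_i)=qe_i$. Extend $\delta$ by $\delta(e_i)=e_{i+1}$ and the rule $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$.

This respects the exterior relations. Applied to the two sides of (2), $\delta$ gives $(-1)^{|\omega|}$ times
$$q\sigma^i\delta(\omega)e_i+\sigma^{i+1}(\omega)e_{i+1}\qquad\text{and}\qquad\delta\sigma^i(\omega)e_i+\sigma^{i+1}(\omega)e_{i+1}.$$
These agree because $q^i=q$. So we may form $C=D[z;\sigma,\delta]$. Its additional relations are
$$z\omega=\sigma(\omega)z+\delta(\omega),\qquad ze_i=qe_iz+e_{i+1}.\tag{3}$$

Extend $d$ by $dz=e_1$ and $de_i=0$. Differentiating (2) gives (2) for $d\omega$. Differentiating (3) gives
$$e_1\omega+z\,d\omega=\sigma(d\omega)z+(-1)^{|\omega|}\sigma(\omega)e_1+\delta(d\omega),\qquad e_1e_i=-qe_ie_1,$$
and both identities hold in $C$. Since $d^2$ vanishes on generators, $C$ is a DG algebra.

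Let $\Gamma$ be the DG subalgebra generated by $z$ and $\Lambda$. By (3) it is generated by $z$ and $dz$. Modulo $e_2,\dots,e_m$ we have
$$d(z^k)=(1+q+\dots+q^{k-1})e_1z^{k-1},$$
so $\Gamma$ is a connected calculus over $\mathbb F[z]$.

Filter by degree in $z$. Since $\sigma$ is invertible, multiplication gives bijections
$$\Lambda\otimes\mathbb F[z]\cong\Gamma\cong\mathbb F[z]\otimes\Lambda,\qquad\Omega\otimes\Gamma\cong C\cong\Gamma\otimes\Omega.$$
The relations preserve the degrees in $\Omega$ and in $\Lambda$ separately. Two applications of Proposition 2 now show that $C$ is a connected integrable calculus of dimension $n+m$ over $R[z;\sigma,\delta]$.

### The Laurent case

Let $D$ be the graded tensor product $\Omega\otimes\Lambda$. Extend $\sigma$ by $\sigma(e_i)=(i+1)e_i$, and put $C=D[z^{\pm1};\sigma]$. Extend the differential $d_\Omega$ of $\Omega$ by zero on $z$ and on the $e_i$. Using the graded commutator, set
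$$d=d_\Omega+[e,-],\qquad e=e_1+\dots+e_m.$$
Since $e^2=0=d_\Omega e$, we have $d^2=0$. Also $d|_\Omega=d_\Omega$, and
$$d(z^k)=\sum_i\bigl(1-(i+1)^k\bigr)e_iz^k.$$
The matrix $(1-(i+1)^k)_{1\le i,k\le m}$ is invertible, by the Vandermonde determinant for $1,\dots,m+1$. Hence $\Gamma=\Lambda[z^{\pm1};\sigma]$ is a calculus over $\mathbb F[z^{\pm1}]$, and the formula shows that it is connected. Apply Proposition 2 twice, as before.

### The smoothness criterion

If $W\ni1$ is a finite-dimensional generating subspace of $R$, then
$$(W+\mathbb Fz)^{2j}\supseteq\bigoplus_{i=0}^jW^jz^i.$$
Thus $\operatorname{GKdim}A\ge\operatorname{GKdim}R+1$. If $\operatorname{GKdim}A$ is an integer, take $m=\operatorname{GKdim}A-n$. The converse is part of the definition. This proves (a) and (b).

### The counterexample

Let $R=\mathbb F[x]\times\mathbb F[x]$, with the automorphism $\theta(f,h)=(h(x),f(x+1))$. Define $\Omega=R\oplus Rv$ by
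$$vr=\theta(r)v,\qquad v^2=0,\qquad dr=(\theta(r)-r)v.$$
It is a calculus because $d(1,0)=(-1,1)v$. It is connected because $R^\theta=\mathbb F$. It is integrable because $v$ is a free generator on both sides and there are no intermediate degrees. So $R$ is differentially smooth.

Let $\sigma(f,h)=(f(x),h(x+1))$. Either skew extension is a product $A=A_1\times A_2$ of domains of GK dimension $2$. Here $A_1$ is commutative, while $zx-xz=z$ in $A_2$. Let $p_1,p_2$ be the corresponding central idempotents.

Suppose that $\Gamma$ is an integrable calculus of dimension $2$ over $A$, with free generator $w\in\Gamma^2$. The automorphism $\nu$ defined by $aw=w\nu(a)$ fixes each $p_i$, since $A_1\not\cong A_2$. Put $M_{ij}=p_i\Gamma^1p_j$. Duality then gives
$$M_{ij}\cong\operatorname{Hom}_{A_i}(M_{ji},wA_i).\tag{4}$$

By Lemma 1(a), right multiplication by finitely many one-forms embeds the left $A$-module $\Gamma^1$ in some $(\Gamma^2)^s\cong A^s$. So $M_{12}$ is a torsion-free left $A_1$-module of finite rank.

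The algebra $A_2$ acts on the right of the finite-dimensional space $\operatorname{Frac}(A_1)\otimes_{A_1}M_{12}$. Since $[z^k,x]=kz^k$, every positive power of $z$ has trace zero. Hence $z$ acts nilpotently on $M_{12}$. As $A_2$ is a domain, (4) gives $M_{21}=0$, and then $M_{12}=0$.

Thus $p_1$ commutes with $\Gamma^1$. Then $dp_1=d(p_1^2)=2p_1dp_1$, which forces $dp_1=0$. So $\Gamma$ is not connected. ∎

## 4. Calculi from periodic complexes

The construction below adapts Connes' cycles attached to Fredholm modules [C]. Passing from a twisted trace to a calculus follows [KMT]. The new point, in Section 5, is that the complex can be chosen to give a connected calculus in a prescribed dimension.

Let $H$ be an affine Hopf algebra satisfying (1), and let $\xi$ be the algebra automorphism $\xi(h)=\chi(Sh_1)h_2$. Equation (1) gives
$$\xi(Sh)=\chi(h_2)Sh_1=\chi(h_1)g^{-1}S^{-1}(h_2)g.$$
Consequently
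$$\xi(Sh_1)\otimes\xi(h_2)=Sh_1\otimes h_2,\qquad h_2\,g\,\xi(Sh_1)=\chi(h)g,\qquad\xi(g)=g.\tag{5}$$

An *$N$-periodic complex* consists of finite-dimensional left $H$-modules $(X_i,\rho_i)$, for $i\in\mathbb Z$, and $\mathbb F$-linear maps $t_i:X_i\to X_{i+1}$, such that
$$X_{i+N}=X_i\text{ as vector spaces},\qquad\rho_{i+N}=\rho_i\xi,\qquad t_{i+N}=t_i,\qquad t_{i+1}t_i=0.$$
The maps $t_i$ need not be $H$-linear.

**The DG algebra.** Let $\mathcal E^k$ be the space of families $T=(T_i:X_i\to X_{i+k})$ of linear maps with $T_{i+N}=T_i$. Under composition, $\mathcal E=\bigoplus_{k\ge0}\mathcal E^k$ is a right $H$-module algebra, with
$$(T\triangleleft h)_i=\rho_{i+k}(Sh_1)\,T_i\,\rho_i(h_2).$$
The first identity in (5) shows that this family is periodic.

Form the smash product $H\#\mathcal E=H\otimes\mathcal E$. In it,
$$Th=h_1(T\triangleleft h_2),\qquad hT=(T\triangleleft S^{-1}h_2)h_1.\tag{6}$$
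Since $t^2=0$, the graded commutator $d=[t,-]$ is a differential. Put $\varpi(h)=t\triangleleft h-\varepsilon(h)t$. Direct expansion gives
$$dh=h_1\varpi(h_2),\qquad\varpi(h)=S(h_1)\,dh_2,$$
$$d\varpi(h)=-\varpi(h_1)\varpi(h_2),\qquad\varpi(h)\triangleleft h'=\varpi(hh')-\varepsilon(h)\varpi(h').$$
Let $P\subseteq\mathcal E$ be the unital subalgebra generated by $\varpi(H)$. These formulas show that $P$ is stable under $H$ and $d$, and that $H\#P$ is a calculus over $H$.

**The trace.** For $T\in\mathcal E^N$, define
$$\tau(T)=\sum_{i\bmod N}(-1)^{i(N-1)}\operatorname{tr}\bigl(\rho_i(g)T_i\bigr).$$
The summands are periodic because $\xi(g)=g$ and $N(N-1)$ is even. The second identity in (5) gives
$$\tau(T\triangleleft h)=\chi(h)\tau(T).\tag{7}$$
For $T\in\mathcal E^k$ and $T'\in\mathcal E^{N-k}$, we have
$$\operatorname{tr}\bigl(\rho_i(g)T'_{i+k}T_i\bigr)=\operatorname{tr}\bigl(\rho_{i+k}(g)(T\triangleleft g)_iT'_{i+k}\bigr).$$
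Summing over $i$ yields
$$\tau(T'T)=(-1)^{k(N-1)}\tau\bigl((T\triangleleft g)T'\bigr).\tag{8}$$

Put $J^k=\{x\in P^k:\tau(xP^{N-k})=0\}$ for $k\le N$, and $J^k=P^k$ for $k>N$.

**Proposition 3.** *The space $J$ is an ideal of $P$, stable under $H$ and $d$. If $\tau(P^N)\ne0$ and $\Lambda=P/J$, then $H\#\Lambda$ is a left-covariant integrable calculus of dimension $N$.*

*Proof.* By (8) and $P\triangleleft g=P$, the condition $\tau(xP^{N-k})=0$ is equivalent to $\tau(P^{N-k}x)=0$. So $J$ is a two-sided ideal. It is $H$-stable because (7) gives
$$\tau\bigl((x\triangleleft h)y\bigr)=\chi(h_1)\,\tau\bigl(x(y\triangleleft S^{-1}h_2)\bigr).$$

Taking $T=t$ in (8) gives $\tau(du)=-\tau(\varpi(g)u)$ for $u\in P^{N-1}$. Hence, for $x\in J^k$ and $y\in P^{N-k-1}$,
$$\tau(dx\cdot y)=-\tau(\varpi(g)xy)-(-1)^k\tau(x\,dy)=0.$$
So $dJ\subseteq J$, and $H\#\Lambda$ is a calculus.

By construction, $\Lambda$ is finite-dimensional, $\Lambda^0=\mathbb F$, and $\Lambda$ has duality in degree $N$. By (6), Proposition 2 applies to $H$ and $\Lambda$, and gives integrability. Finally, the coaction $hx\mapsto h_1\otimes h_2x$, for $x\in\Lambda$, is multiplicative and commutes with $d$. This is left covariance. ∎

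## 5. Proof of Theorem B

Let $H$ be admissible and $N\ge3$. Let $\pi:H\to E$ be the surjection onto the image of $H$ in $\operatorname{End}(V\oplus\mathbb F)$. The counit factors through $\pi$. Also $E\ne\mathbb F$, since otherwise $\ker\varepsilon$ would kill every $V^{\otimes r}$.

We shall construct an $N$-periodic complex such that
$$\varpi(h)\in J\quad\Longrightarrow\quad\pi(h)=\varepsilon(h)1.\tag{9}$$

This suffices. Since $E\ne\mathbb F$, (9) gives $J^1\neq P^1$, so $\tau(P^N)\ne0$ and Proposition 3 applies. Suppose that $b\in H$ has $db=0$ in $H\#\Lambda$. Then $b_1\otimes\varpi(b_2)\in H\otimes J$, so (9) gives $b_1\otimes\pi(b_2)=b\otimes1$. By induction on $r$, the element $b$ acts on every $V^{\otimes r}$ as $\varepsilon(b)$. Hence $b\in\mathbb F$, and the calculus is connected.

### Step 1. The modules $X_1,\dots,X_{N-1}$

We use the complex of universal differential forms of $E$. Put $\bar E=E/\mathbb F1$. For $1\le i\le N-1$, let
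$$X_i=E\otimes\bar E^{\otimes(i-1)},\qquad L_i=1\otimes\bar E^{\otimes(i-1)}\subset X_i,$$
with $H$ acting on the first factor of $X_i$. Since $E\ne\mathbb F$, the subspace $L_i$ contains no nonzero submodule.

For $1\le i\le N-2$, set $t_i(e\otimes y)=1\otimes\bar e\otimes y$. Then $\ker t_i=L_i$ and $\operatorname{im}t_i=L_{i+1}$. The components $\varpi(h)_i$ are now defined for these $i$, and they have two properties.

**(i)** *If $x\in X_i$ and $\varpi(h)_ix=0$ for all $h$, then $x=0$.*

Indeed, $t_i(hx)=h_1(t\triangleleft h_2)_ix=ht_i(x)$ for all $h$. So $Ht_i(x)\subseteq L_{i+1}$, which gives $t_i(x)=0$. Then $Hx\subseteq\ker t_i=L_i$, which gives $x=0$.

**(ii)** *If the component $\varpi(h)_1:X_1\to X_2$ is zero, then $\pi(h)=\varepsilon(h)1$.*

Indeed, its value at $1\in E$ is $\pi(Sh_1)\otimes\overline{\pi(h_2)}$. Applying the counit to the first factor gives $\overline{\pi(h)}=0$. So $\pi(h)$ is a scalar, necessarily $\varepsilon(h)$.

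Fix an ideal $I\subseteq\ker\varepsilon$ of finite codimension that acts as zero, under $\triangleleft$, on $\operatorname{Hom}_{\mathbb F}(X_i,X_{i+1})$ for $1\le i\le N-2$.

### Step 2. Closing the complex

The module $X_{-1}$ is the space $X_{N-1}$ with action $\rho_{-1}=\rho_{N-1}\xi^{-1}$. Its subspace $L=L_{N-1}$ still contains no nonzero submodule. Put
$$M=\operatorname{Hom}_{\mathbb F}(X_{-1},X_1),\qquad U=\{u\in M:u(L)=0,\ \operatorname{im}u\subseteq\mathbb F1\}.$$
Then $M$ is a right $H$-module under $\triangleleft$.

Let $K=H^\circ$ be the finite dual Hopf algebra. It separates the points of $H$, so it is infinite-dimensional. Regard an element $f\in K\otimes U$ as a linear map $H\to U$ that kills an ideal $I_f$ of finite codimension. If $f(1)=0$, define
$$X_0=(H/I_f)\otimes(X_{-1}/L),\qquad t_{-1}(x)=1\otimes\bar x,\qquad t_0(\bar h\otimes\bar x)=f(h)x,$$
with $H$ acting on the first factor of $X_0$. The composites $t_{-1}t_{-2}$, $t_0t_{-1}$ and $t_1t_0$ vanish, where $t_{-2}=t_{N-2}$. We have therefore obtained an $N$-periodic complex.

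Since $t_0\rho_0(h)t_{-1}=f(h)$, the composite $(t\triangleleft a)_0(t\triangleleft b)_{-1}$ equals
$$\Phi_f(a\otimes b):=\rho_1(Sa_1)\,f(a_2Sb_1)\,\rho_{-1}(b_2).\tag{10}$$
The map $\Phi_f:H\otimes H\to M$ is $H$-linear for the action $(a\otimes b)h=ah_1\otimes bh_2$. It depends linearly on $f$. For fixed $y\in H\otimes H$, the value $\Phi_f(y)$ depends only on the restriction of $f$ to a finite-dimensional subspace of $H$ determined by $y$.

**Lemma 4.** *There is $f\in K\otimes U$ with $f(1)=0$ and $\Phi_f(I\otimes I)=M$.*

*Proof.* We first show that $(H\otimes H)/(I\otimes I)$ is a finitely generated right $H$-module. For a finite-dimensional right module $Y$, the modules $Y\otimes H$ and $H\otimes Y$ are generated by $Y\otimes1$ and $1\otimes Y$, because $S$ is bijective. The ideal $I$ is finitely generated as a right ideal, because it has finite codimension in an affine algebra. So $(H/I)\otimes H$ and $I\otimes(H/I)$ are finitely generated. The module in question is an extension of these two.

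It follows that there is a finite-dimensional subspace $W_0\ni1$ of $H$ such that
$$f(W_0)=0\quad\Longrightarrow\quad\Phi_f(I\otimes I)=\operatorname{im}\Phi_f.$$
Indeed, it is enough that $\Phi_f$ kill lifts of finitely many generators of the quotient.

Among all $f$ with $f(W_0)=0$, choose one for which the submodule $M_f=\operatorname{im}\Phi_f$ has maximal dimension. Let $\lambda\in M^*$ vanish on $M_f$. We must show that $\lambda=0$.

Choose preimages under $\Phi_f$ of a basis of $M_f$. Choose a finite-dimensional $W\supseteq W_0$ such that $\Phi_{f'}$ kills these preimages whenever $f'(W)=0$. For such $f'$ we have $M_{f+f'}\supseteq M_f$, and equality holds by maximality. Hence $\operatorname{im}\Phi_{f'}\subseteq M_f$.

Fix $u\in U$ and $h\in H$. Define $\mu\in K$ by
$$\mu(a)=\lambda\bigl((\rho_1(Sa)u)\triangleleft h\bigr).$$
For $\kappa\in K$ with $\kappa(W)=0$, take $f'=\kappa\otimes u$. By (10),
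$$(\mu\kappa)(a)=\mu(a_1)\kappa(a_2)=\lambda\bigl(\Phi_{f'}(a\otimes1)\triangleleft h\bigr)=0.$$
Such $\kappa$ form a subspace of finite codimension in $K$. So $\mu K$ is a finite-dimensional right ideal of $K$. By a theorem of Sweedler [Sw], a Hopf algebra with a nonzero finite-dimensional one-sided ideal is finite-dimensional. Hence $\mu=0$.

We have shown that
$$\lambda\bigl(\rho_1(S(ah_1))\,u\,\rho_{-1}(h_2)\bigr)=0\qquad(a,h\in H,\ u\in U).$$
Both $S$ and the map $a\otimes h\mapsto ah_1\otimes h_2$ are bijective. So $\lambda$ kills $\rho_1(H)\,U\,\rho_{-1}(H)$. This space contains all maps
$$x\mapsto\zeta(\rho_{-1}(h)x)\,e\qquad(\zeta\in L^\perp,\ h\in H,\ e\in E).$$
The common kernel of the functionals $\zeta\circ\rho_{-1}(h)$ is a submodule contained in $L$, hence is zero. These functionals therefore span $X_{-1}^*$, and the displayed maps span $M$. Thus $\lambda=0$. ∎

### Step 3. Verification of (9)

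Use the complex given by Lemma 4, and suppose that $\varpi(h)\in J$. Let $a,b\in I$ and $y\in P^{N-3}$.

By the choice of $I$, the components of $\varpi(a)=t\triangleleft a$ and $\varpi(b)=t\triangleleft b$ vanish except at indices congruent to $-1$ or $0$ modulo $N$. Since $N\ge3$, the product $\varpi(a)_{j+1}\varpi(b)_j$ vanishes unless $j\equiv-1$. So only the term $i=1$ contributes to the following trace:
$$0=\tau\bigl(\varpi(a)\varpi(b)\,y\,\varpi(h)\bigr)=\pm\operatorname{tr}\bigl(\rho_1(g)\,\Phi_f(a\otimes b)\,y_2\,\varpi(h)_1\bigr).$$
Here $y_2:X_2\to X_{N-1}$ is the component of $y$ at index $2$.

The maps $\Phi_f(a\otimes b)$ span all linear maps $X_{N-1}\to X_1$, and $\rho_1(g)$ is invertible. Hence $y_2\,\varpi(h)_1=0$ for every $y\in P^{N-3}$. Applying (i) successively for $i=N-2,\dots,2$ gives $\varpi(h)_1=0$; for $N=3$ this is immediate. Now (ii) gives (9), and Theorem B follows. ∎

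## 6. Smash products and examples

**Proof of Theorem C.** (a) Let $\Gamma$ be a calculus on $H$ of dimension $N-n\ge3$ given by Theorem B. Write its coaction as $\beta\mapsto\beta_{-1}\otimes\beta_0$. As in the smash product calculus of [PS], give $C=\Omega\otimes\Gamma$ the product
$$(\omega\otimes\beta)(\omega'\otimes\beta')=(-1)^{|\beta||\omega'|}\,\omega(\beta_{-1}\cdot\omega')\otimes\beta_0\beta'.$$
The action and the coaction commute with the differentials. So the tensor product differential makes $C$ a DG algebra, with $C^0=R\#H$.

The multiplication map $\Gamma\otimes\Omega\to C$ preserves bidegrees and has inverse
$$\omega\otimes\beta\mapsto(-1)^{|\beta||\omega|}\beta_0\otimes S^{-1}(\beta_{-1})\cdot\omega.$$
Proposition 2 proves (a).

(b) We first check that $U(\mathfrak g)$ is admissible. Take $(g,\chi)=(1,\varepsilon)$. By Ado's theorem, $\mathfrak g$ has a faithful finite-dimensional module $V$. The annihilator of $\bigoplus_{r\ge0}V^{\otimes r}$ is a coideal that meets $\mathbb F\oplus\mathfrak g$ trivially. A coalgebra map that is injective on the first term of the coradical filtration, here $\mathbb F\oplus\mathfrak g$, is injective [M, Theorem 5.3.1]. So this annihilator is zero. Thus (a) settles the case $\dim\mathfrak g\ge3$.

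The case $\dim\mathfrak g=1$ is Theorem A(a).

If $\dim\mathfrak g=2$, choose a basis with $[x,y]=cy$, $c\in\mathbb F$, acting on $\Omega$ by derivations $\delta_x,\delta_y$. Take the calculus of Section 3 on $R[y;\delta_y]$ with $m=1$. Because $[\delta_x,\delta_y]=c\delta_y$, the assignments $y\mapsto cy$ and $dy\mapsto c\,dy$ respect (2) and (3). They extend $\delta_x$ to a derivation commuting with $d$. Now apply Theorem A(a) to $R[y;\delta_y][x;\delta_x]=R\#U(\mathfrak g)$.

Finally, suppose that the growth function of $H$ is bounded below by a positive multiple of $j^s$. The argument of Section 3 gives $\operatorname{GKdim}(R\#H)\ge\operatorname{GKdim}R+s$. Taking $s=3$ or $s=\dim\mathfrak g$ proves the last assertion. ∎

**Proof of Corollary D.** For $U(\mathfrak g)$, take $R=\mathbb F$ in Theorem C(b). The case $\mathfrak g=0$ is trivial.

A finitely generated virtually nilpotent group $G$ embeds in some $GL_r(\mathbb Z)$, by the Auslander–Swan theorem. Polynomials in the matrix entries take arbitrary values on any finite subset of $G$. So the tensor powers of $\mathbb F^r$ are jointly faithful for $\mathbb FG$. Take $(g,\chi)=(1,\varepsilon)$. The GK dimension of $\mathbb FG$ is the growth degree of $G$, which is an integer by the Bass–Guivarc'h theorem (see [KL, Chapter 11]). Apply Theorem B.

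For the quantum groups we use the following standard facts (see [J, BG]).

* The square of the antipode of $U_q(\mathfrak g)$ is conjugation by a grouplike element $K_{2\rho}^{\pm1}$.
* The finite-dimensional type 1 modules are semisimple and jointly faithful. Each simple one occurs in a tensor product of fundamental modules.
* The algebra $\mathcal O_q(G)\subseteq U_q(\mathfrak g)^\circ$ of their matrix coefficients is affine.
* Both algebras have GK dimension $\dim\mathfrak g\ge3$.

The first two facts show that $U_q(\mathfrak g)$ is admissible, with $\chi=\varepsilon$. Dually, (1) holds for $\mathcal O_q(G)$ with $g=1$ and $\chi$ given by evaluation at $K_{2\rho}^{\pm1}$.

The span of $1,E_i,F_i,K_i^{\pm1}$ is a finite-dimensional subcoalgebra generating $U_q(\mathfrak g)$. Its dual is therefore a finite-dimensional $\mathcal O_q(G)$-module with jointly faithful tensor powers. Apply Theorem B to both algebras. ∎

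## 7. Proof of Theorem E

The algebra in question is
$$A=\mathbb F\langle x,y\rangle/(x^2y-yx^2,\ y^2x-xy^2).$$
The elements $c_1=x^2$, $c_2=y^2$ and $c_3=xy+yx$ are central. The algebra $A$ is the generic Clifford algebra on two generators. It is free over $\mathbb F[c_1,c_2,c_3]$ with basis $1,x,y,xy$, so $\operatorname{GKdim}A=3$.

Adjoin an element $g$ that anticommutes with $x,y$ and has $g^2=1$. This gives a Hopf algebra $H=A\oplus Ag$, with $g$ grouplike and
$$\Delta s=1\otimes s+s\otimes g,\qquad S(s)=-sg\qquad(s=x,y).$$
The $c_j$ are primitive, $\Delta A\subseteq A\otimes H$, and (1) holds for the pair $(g,\varepsilon)$.

**The complex.** Any two antidiagonal $2\times2$ matrices $x_V,y_V$ define an $H$-module $V=\mathbb F^2$, with $g$ acting as $\operatorname{diag}(1,-1)$. Each $c_j$ acts on it by a scalar $c_j(V)$.

Choose six such modules $V_i^\pm$, for $i\in\mathbb Z/3$. Define a $3$-periodic complex by
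$$X_i=V_i^+\oplus V_i^-,\qquad t_i=\begin{pmatrix}\mathrm{id}&-\mathrm{id}\\ \mathrm{id}&-\mathrm{id}\end{pmatrix}.$$
Then $t\triangleleft g=t$. The module $\mathcal E^1$ is a sum of twelve blocks $\operatorname{Hom}_{\mathbb F}(V,V')$. On such a block, $c_j$ acts by $c_j(V)-c_j(V')$, and $\mathrm{id}\triangleleft s=s_V-s_{V'}$ for $s=x,y$.

Choose the matrices so that:

1. in each block, $x_V-x_{V'}$ and $y_V-y_{V'}$ are linearly independent;
2. the twelve scalars $c_1(V)-c_1(V')$ are distinct and nonzero;
3. the twelve vectors $(c_j(V)-c_j(V'))_{j=1}^3$ span $\mathbb F^3$.

Each condition defines a nonempty Zariski open subset of the parameter space $\mathbb F^{24}$. For the last two, note that $c_1(V)$ is arbitrary, and that $(c_j(V))_j$ can be zero or any standard basis vector. So the three conditions can be met simultaneously.

Put $A^+=A\cap\ker\varepsilon$. By condition 2, polynomials in $c_1$ without constant term project $t$ onto each block. So $t\triangleleft A^+$ contains the identity matrix of each block. By condition 1, it contains the antidiagonal matrices. The operator $\triangleleft x$ is invertible, since its square is $\triangleleft c_1$, and it exchanges diagonal and antidiagonal matrices. Hence
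$$t\triangleleft A^+=\mathcal E^1.$$
It follows that $P^k=\mathcal E^k$ for $k\ge1$. Nondegeneracy of the trace pairing gives $J^1=0$. So Proposition 3 applies, with $\Lambda^1=\mathcal E^1$.

**The calculus on $A$.** Since $\Delta A\subseteq A\otimes H$, the subspace $\Gamma=A\otimes\Lambda$ is a DG subalgebra of $H\#\Lambda$. By (6) and Proposition 2, it has duality in degree $3$.

Let $\mathcal S=\{x,y,c_1,c_2,c_3\}$. For $s\in\mathcal S$ we have $ds=t\triangleleft s$. If $T\in\Lambda^1$ satisfies $T\triangleleft g=\pm T$, then
$$T\triangleleft s=Ts\mp sT\quad(s=x,y),\qquad T\triangleleft c_j=Tc_j-c_jT.\tag{11}$$
By induction on word length, $\Lambda^1=t\triangleleft A^+$ lies in the bimodule generated by $dx$ and $dy$. So $\Gamma$ is a calculus over $A$.

**Connectedness.** Filter $A$ by giving all five elements of $\mathcal S$ degree one. The associated graded algebra is the exterior algebra on $x,y$ tensored with $\mathbb F[c_1,c_2,c_3]$. The forms $dx,dy$ are odd for $\triangleleft g$, and the $dc_j$ are even.

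Let $a\in A$ have filtration degree $k\ge1$ and symbol $\bar a$. By (11), the image of $da$ in $\operatorname{gr}_{k-1}A\otimes\Lambda^1$ is
$$\sum_{s\in\mathcal S}\frac{\partial\bar a}{\partial s}\otimes ds,$$
where the derivatives are right superderivatives. By conditions 1 and 3, the five forms $ds$ are linearly independent. In characteristic zero, some derivative of $\bar a$ is nonzero. Hence $da\ne0$.

So $\Gamma$ is a connected integrable calculus of dimension $3$ over $A$. ∎
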